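\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{exa}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\V}{\mathsf{V}}
\newcommand{\Sem}{\mathsf{Sem}}
\newcommand{\Band}{\mathsf{Band}}
\newcommand{\Com}{\mathsf{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\LZ}{\mathbf{L}}
\newcommand{\RZ}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\fil}[1]{\langle #1\rangle}
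\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\wwp}{\mathbf{p}}
\newcommand{\wq}{\mathbf{q}}

\begin{document}

\title{Surjectivity of epimorphisms in varieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety has \emph{surjective epimorphisms} when all its right cancellable homomorphisms are onto. Nonsurjective epimorphisms of semigroups have been studied since Isbell's work in the 1960s, and a basic problem is to tell in which varieties of semigroups they occur. We solve this problem for the varieties without nontrivial groups. Such a variety has surjective epimorphisms if and only if it contains neither all bands nor all commutative semigroups satisfying $x^2\approx 0$. More generally, when the completely simple members of a variety are orthodox, the only further obstruction is a nonsurjective epimorphism between its groups. In particular, the variety of all bands, where Trotter found a nonsurjective epimorphism, is the only variety of bands that has one.

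The proof is phrased in terms of the theory of implicit operations of Carai, Kurtzhals, and Moraschini. Every element in the codomain of an epimorphism is the value of a primitive positive definable operation at arguments from the image. Since homomorphisms preserve such operations, some argument must occur at a prescribed place in a factorization of the value. An induction along a finite chain of quotients then moves the remaining factors into the image.

The same approach decides when implicit operations of bands are given by terms. The resulting class of varieties is cut out by one identity and its mirror image, and it coincides with the class of closed varieties of bands, of which only examples were known. The results are collected in Table~\ref{table}. Varieties with a nonorthodox completely simple member are covered only by the negative results.
\end{abstract}

\maketitle

\begin{table}[ht]
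\centering\small
\begin{tabular}{|p{7.2cm}|p{2.9cm}|p{2.2cm}|p{1.8cm}|}\hline
\textbf{Varieties of semigroups} & \textbf{Surjective epimorphisms} & \textbf{Trivial dominions} & \textbf{Location}\\ \hline\hline
containing $\Com=[xy\approx yx,\ x^2\approx 0]$ & no & no & Thm.~\ref{negative}\\ \hline
containing all bands & no & no & Thm.~\ref{negative}\\ \hline
all other varieties without nontrivial groups & yes & sometimes & Cor.~\ref{aperiodic}\\ \hline
all other varieties whose completely simple members are orthodox & iff their groups have them & sometimes & Thm.~\ref{main}\\ \hline
proper varieties of bands containing the nine-element band $\TT$ or its dual & yes & no & Thm.~\ref{strong}\\ \hline
varieties of bands omitting $\TT$ and its dual & yes & yes & Thm.~\ref{strong}\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Epimorphisms and dominions in varieties of semigroups.}\label{table}
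\end{table}

\tableofcontents

\section{Varieties of finite degree}

For Green's relations $\mathcal R,\mathcal L,\mathcal H,\mathcal J$ and other elementary notions we refer to \cite{Howie}. Semigroups are nonempty. For a subset $X$ of a semigroup we put $X^1=X\cup\{1\}$, where $1$ is a new identity. For $k\geq1$, the set of products of $k$ elements of $X$ is written $X^{(k)}$, and $X^{(0)}=X^1$.

A \emph{band} is a semigroup of idempotents, and a completely simple semigroup is \emph{orthodox} when its idempotents form a subsemigroup. We write $\Sem$ and $\Band$ for the varieties of all semigroups and all bands, and $\Com$ for the variety of commutative semigroups satisfying $x^2y\approx x^2$ (that is, $x^2\approx0$).

The two-element left and right zero semigroups are $\LZ=\{\ell_1,\ell_2\}$ and $\RZ$. An identity holds in $\LZ^1$ precisely when its two sides have the same variables and the first occurrences of these come in the same order. The dual statement holds for $\RZ^1$. Hence the identities of $\RZ^1$ hold in every band satisfying $xyx\approx yx$.

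A variety is of \emph{finite degree} when its nilsemigroups are nilpotent of bounded class. We use these varieties only through the following known description (see \cite[Thm.~2]{SS} and \cite[Prop.~2.11]{Ver}, and also \cite{GV}).

\begin{Theorem}\label{degree}
A variety $\V$ of semigroups is of finite degree if and only if $\Com\not\subseteq\V$. In this case there are $i,j\geq0$ and $m,n\geq1$ such that $pzq=pz^{m+1}q$ for all $S\in\V$, $p\in S^{(i)}$, $z\in S^{(n)}$, and $q\in S^{(j)}$.
\end{Theorem}

For instance, bands satisfy this condition with $i=j=0$ and $m=n=1$. \emph{In the rest of this section, $\V$ is of finite degree and $S\in\V$.} Then $S$ is periodic, so each $s\in S$ has a unique idempotent power $s^\omega$. Iterating Theorem~\ref{degree} gives
\begin{equation}\label{D}
pzq=pz^{\omega+1}q\qquad\text{for all }p\in S^{(i)},\ z\in S^{(n)},\ q\in S^{(j)}.
\end{equation}
We call $s$ a \emph{group element} when $s=s^{\omega+1}$. Periodicity has two standard consequences, which we use freely. First, $st\gJ s$ implies $st\gR s$, and dually. Second, a $\mathcal J$-class that is closed under multiplication is completely simple.

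A possibly empty set $\Phi\subseteq S$ is a \emph{filter} when $st\in\Phi$ is equivalent to $s,t\in\Phi$. Equivalently, its characteristic function is a homomorphism to the two-element semilattice. For $s\in S$, let
\[
\fil{s}=\{t\in S: s^\omega\in S^1tS^1\}
\]
be the set of factors of $s^\omega$.

\begin{Proposition}\label{filters}
Let $s\in S$, and let $e,f\in S$ be idempotent.
\begin{enumerate}[\normalfont(i)]
\item Every member of $eS^1f$ is a group element.
\item The set $\fil{s}$ is the least filter containing $s$.
\item If $t\in\fil e$, then $et\gR e\gL te$. The $\mathcal J$-class $J_e$ of $e$ is completely simple.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Apply \eqref{D} with $p=e$ and $q=f$.

(ii) and (iii): We first note that
\begin{equation}\label{square}
z\in\fil e\cap S^{(n)}\quad\text{implies}\quad z^2\in\fil e.
\end{equation}
Indeed, $e=(ea)z(be)$ for some $a,b\in S^1$, and \eqref{D} replaces $z$ by $z^{\omega+1}$.

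Let $t\in\fil e$, say $e=atbe$. By \eqref{square} for $z=tbe$ we get $et\in\fil e$, and by \eqref{square} for $z=et$ we get $ete\in\fil e$. Thus $et$, $te$, and $ete$ lie in $J_e$. So $et\gR e\gL te$, and $ete$ lies in the group $H_e$.

If also $t'\in\fil e$, then $(et'e)(ete)\in H_e$, whence $t'et\in\fil e$. Now \eqref{square} yields $tt'\in\fil e$. So $\fil e$ is a filter, and it follows that $J_e$ is closed under multiplication. Finally, a filter containing $s$ contains $s^\omega$ and all its factors.
\end{proof}

\begin{Proposition}\label{noL}
Suppose that $S$ has no subsemigroup isomorphic to $\LZ^1$. Let $b$ and $v$ lie in the $\mathcal J$-class of an idempotent, and let $u$ be an idempotent with $ub=b$. Then $uv\gR b$.
\end{Proposition}

\begin{proof}
As $u\in\fil b$, the elements $bu$, $uv$, and $uvubu$ lie in the completely simple semigroup $J_b$. The idempotents $e=(bu)^\omega$ and $f=(uvubu)^\omega$ satisfy $b\gR e\gL f\gR uv$, and $u$ is a two-sided identity for both. If $e\neq f$, then $\{u,e,f\}\cong\LZ^1$. Hence $e=f$.
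\end{proof}

The next two congruences record how an element acts on the $\mathcal J$-classes below it. They are variants of the ones that underlie the Trotter--Weil hierarchy \cite{TW,KW}.

\begin{Definition}
For $s,t\in S$, we write $s\sim_r t$ when $\fil s=\fil t$ and $es=et$ for every idempotent $e$ with $s\in\fil e$. The relation $\sim_\ell$ is defined dually, with $se=te$ in place of $es=et$.
\end{Definition}

To see that $\sim_r$ is a congruence, let $s\sim_r t$ and $x\in S$. Then $\fil{xs}=\fil{xt}=\fil{sx}=\fil{tx}$. If $e$ is an idempotent with $x,s\in\fil e$, then clearly $esx=etx$. Moreover, $ex$ is a group element of $J_e$, so $exs=ex(ex)^\omega s=ex(ex)^\omega t=ext$.

In a band, $t\in\fil s$ amounts to $sts=s$. Also, $s\sim_\ell t$ implies $s\gR t$, as we see by taking $e=s$ and $e=t$.

\begin{Proposition}\label{prefix}
Let $\wu\approx\wv$ hold in $\LZ^1$ and in a band $B$. Let $\wwp$ and $\wq$ be the prefixes of $\wu$ and $\wv$ that precede the first occurrence of some variable. If they are nonempty, then $B/{\sim_\ell}$ satisfies $\wwp\approx\wq$.
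\end{Proposition}

\begin{proof}
The words $\wwp$ and $\wq$ have the same variables. Evaluate these in $B$, obtaining $p$ and $q$ with $\fil p=\fil q$. Given $z\in B$ with $p\in\fil z$, assign $z$ to all the other variables. The common value of $\wu$ and $\wv$ is then $\mathcal R$-related to both $pz$ and $qz$. Since $pz\gL z\gL qz$ as well, $pz=qz$.
\end{proof}

The following form of the hierarchy of band varieties (cf.\ \cite{GP,TW}) will drive our induction. Its proof uses the recursion of Green and Rees \cite{GR}.

\begin{Proposition}\label{chain}
Let $B$ be a band satisfying an identity that fails in some band. Then a semilattice can be obtained from $B$ by taking finitely many successive quotients, each modulo $\sim_r$ or $\sim_\ell$.
\end{Proposition}

\begin{proof}
Suppose first that $\LZ^1$ does not embed into $B$. Let $p\gJ q$ and $p\in\fil z$. Proposition~\ref{noL}, with $u=p$, $b=pz$, and $v=qz$, gives $pqz\gR pz$. Both elements are $\mathcal L$-related to $z$, so they are equal. Thus $pq\sim_\ell p$, and the $\mathcal J$-classes of $B/{\sim_\ell}$ are left zero semigroups. In such a band $es=e$ whenever $s\in\fil e$. Therefore $\sim_r$ coincides with $\mathcal J$, and the next quotient is a semilattice. The case where $\RZ^1$ does not embed into $B$ is dual.

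We now use induction on the number of variables of the given identity $\wu\approx\wv$. By the first paragraph, we may assume that it holds in $\LZ^1$ and $\RZ^1$. Let $y$ be the variable whose first occurrence comes last, and let $\wwp,\wq$ be the prefixes of $\wu,\wv$ preceding that occurrence. Define the variable $y'$ and the suffixes $\wwp',\wq'$ dually. In every band,
\[
\wu\gR\wwp y,\qquad \wv\gR\wq y,\qquad \wu\gL y'\wwp',\qquad \wv\gL y'\wq'.
\]
Since $\mathcal H$ is trivial on bands, one of $\wwp\approx\wq$ and $\wwp'\approx\wq'$ fails in some band. By symmetry, say the first. It has fewer variables than $\wu\approx\wv$ and holds in $B/{\sim_\ell}$ by Proposition~\ref{prefix}. So the inductive hypothesis applies to $B/{\sim_\ell}$.
\end{proof}

\section{Implicit operations of semigroups}

Let $\V$ be a variety of semigroups. A \emph{pp formula} is an existentially quantified finite conjunction of equations. Suppose that $\varphi(x_1,\dots,x_k,y)$ is a pp formula such that, in every $S\in\V$, each tuple $\vec a$ admits at most one $b$ with $S\vDash\varphi(\vec a,b)$. Then $\varphi$ defines a partial function $f^S$ on each $S\in\V$. Following \cite{CKM}, we call $f$ an \emph{implicit operation} of $\V$; we shall need only the pp definable ones. Homomorphisms preserve pp formulas. Consequently,
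\begin{equation}\label{agree}
\text{two homomorphisms in $\V$ that agree on $a_1,\dots,a_k$ agree on $f^S(a_1,\dots,a_k)$.}
\end{equation}

\begin{Definition}[\cite{Isbell}]
Let $U\leq S\in\V$. The \emph{dominion} $\dd_\V(U,S)$ consists of the $b\in S$ such that $g(b)=h(b)$ whenever $g,h\colon S\to S'\in\V$ are homomorphisms that agree on $U$. We say that $U$ is \emph{$\V$-epic} in $S$ when $\dd_\V(U,S)=S$.
\end{Definition}

Thus $\V$ has surjective epimorphisms exactly when none of its members has a proper $\V$-epic subsemigroup. The image of a $\V$-epic subsemigroup in a quotient is again $\V$-epic. Notice also that $\dd_\Sem(U,S)\subseteq\dd_\V(U,S)$.

The link between the two notions is the next theorem from \cite[Secs.~4--6]{CKM}, which builds on \cite{Bacsich,Camp}.

\begin{Theorem}\label{CKMthm}
Let $\V$ be a variety.
\begin{enumerate}[\normalfont(i)]
\item For $U\leq S\in\V$, the dominion $\dd_\V(U,S)$ is the set of values $f^S(\vec a)$, where $f$ is an implicit operation of $\V$ and $\vec a$ is a tuple from $U$ in the domain of $f^S$.
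\item We have $\dd_\V(U,S)=U$ for all $U\leq S\in\V$ if and only if each implicit operation of $\V$ agrees with a term function wherever it is defined.
\end{enumerate}
\end{Theorem}

When the conditions in (ii) hold, we say that $\V$ has \emph{trivial dominions}. In \cite{CKM} they are called the strong epimorphism surjectivity property and the strong Beth definability property.

\begin{exa}[\textsf{Isbell's operations}]
We need the two shortest zigzags of \cite{Isbell}. They are the formulas
\begin{align*}
&\exists w,z\,(x_1\approx wx_2\ \&\ x_2z\approx x_3\ \&\ y\approx x_1z),\\
&\exists w,w',z,z'\,(x_1\approx wx_2\ \&\ wx_3\approx w'x_4\ \&\ x_2z\approx x_3z'\ \&\ x_4z'\approx x_5\ \&\ y\approx x_1z).
\end{align*}
The equations on $w,w'$ do not involve $z,z'$, and conversely. They imply $x_1z=wx_3$ in the first case and $x_1z=w'x_5$ in the second. Hence $y$ does not depend on the witnesses, and the formulas define implicit operations $f_1$ and $f_2$ of $\Sem$. In every semigroup,
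\begin{gather}
f_1(xu,u,uy)=xuy,\label{f1}\\
f_2(xe,e,u,f,fy)=xuy\quad\text{ provided that }xuf=xu\text{ and }euy=uy.\label{f2}
\end{gather}
For \eqref{f2}, take $w=x$, $w'=xu$, $z=uy$, and $z'=y$.\qed
\end{exa}

A variety may have implicit operations that are not restrictions of Isbell's, so the zigzag theorem is not available for $\dd_\V$. The next result takes its place. It locates arguments of an arbitrary implicit operation inside its value.

\begin{Proposition}\label{shape}
Let $\V$ be of finite degree, $f$ an implicit operation of $\V$, $S\in\V$, and $b=f^S(a_1,\dots,a_k)$. Put $A=\{a_1,\dots,a_k\}$.
\begin{enumerate}[\normalfont(i)]
\item Some product $a$ of members of $A$ satisfies $a^\omega\gJ b^\omega$.
\item If $\LZ\in\V$, then $b\in AS^1$.
\item If $\LZ^1\in\V$ and $\sigma$ is a filter of $S$ with $b\notin\sigma$, then $b\in\sigma^1(A-\sigma)S^1$.
\end{enumerate}
\end{Proposition}

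\begin{proof}
(i): Let $\Phi=\fil b$. If $A\cap\Phi\neq\emptyset$, let $a$ be the product of its members and $\Psi=\fil a$. Otherwise, let $\Psi=\emptyset$. Then $\Psi\subseteq\Phi$ and $A\cap\Psi=A\cap\Phi$.

Suppose that $b\notin\Psi$. Then at least one of $\Phi$ and $\Psi$ is nonempty and proper, so $\V$ contains the two-element semilattice. The characteristic functions of $\Phi$ and $\Psi$ now contradict \eqref{agree}. Thus $b\in\Psi$, whence $\fil a=\fil b$.

(ii) and (iii): In case (ii), set $\sigma=\emptyset$. In both cases
\[
P=(\sigma\times\{1\})\cup((S-\sigma)\times\LZ)
\]
is a subsemigroup of $S\times\LZ^1$ that belongs to $\V$. For $t=1,2$, define a homomorphism $g_t\colon S\to P$ by $g_t(s)=(s,1)$ for $s\in\sigma$ and $g_t(s)=(s,\ell_t)$ otherwise.

Let $N=\sigma^1(A-\sigma)S^1$, and let $\theta$ identify $(s,\ell_1)$ with $(s,\ell_2)$ for each $s\in N$, and nothing else. This is a congruence of $P$. Indeed, $NS\cup\sigma N\subseteq N$, and left multiplication by a pair $(x,\ell_t)$ makes $(s,\ell_1)$ and $(s,\ell_2)$ equal. Modulo $\theta$, the maps $g_1$ and $g_2$ agree on $A$. By \eqref{agree} they agree on $b$, which means that $b\in N$.
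\end{proof}

\section{Nonsurjective epimorphisms}

This section describes the two obstructions that do not come from groups.

\begin{Theorem}\label{negative}
Each of $\Com$ and $\Band$ has a member with a proper $\Sem$-epic subsemigroup. Hence no variety containing $\Com$ or $\Band$ has surjective epimorphisms.
\end{Theorem}

The theorem is not new. The commutative case goes back to Higgins \cite{Hig83} and Khan \cite{Khan}, and the case of bands is due to Trotter \cite{Trotter}. To keep the classification self-contained, we prove it by means of two examples, obtained by iterating $f_1$ and $f_2$.

\begin{exa}[\textsf{Commutative semigroups}]
Let $S$ consist of a zero together with the nonempty subsets of $\mathbb R$ that are finite unions of points and bounded open intervals. The product of two sets is their union when they are disjoint, and zero otherwise. Then $S\in\Com$.

The Euler characteristic $\chi$ is additive on disjoint unions. It takes the value $1$ on points and $-1$ on open intervals. So the sets with $\chi\geq0$, together with zero, form a proper subsemigroup $U$.

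Every open interval is a product $xuy$, where $u$ is a point and $x,y$ are open intervals. As $xu,u,uy\in U$, the interval lies in $\dd_\Sem(U,S)$ by \eqref{f1}. Points and open intervals generate $S$, so $U$ is $\Sem$-epic.\qed
\end{exa}

\begin{exa}[\textsf{Bands}]
Let $S$ be the band presented by the generators $d_w,e_w,u_w,f_w$, where $w$ ranges over the finite binary strings, and the relations
\[
d_w=d_{w0}u_wd_{w1},\qquad d_{w0}u_wf_w=d_{w0}u_w,\qquad e_wu_wd_{w1}=u_wd_{w1}.
\]
Let $U$ be generated by all $e_w$, $u_w$, $f_w$, $d_{w0}e_w$, and $f_wd_{w1}$. By \eqref{f2}, each $d_w$ lies in $\dd_\Sem(U,S)$, so $U$ is $\Sem$-epic. We will show that $d_\emptyset\notin U$.

Let $S_n$ be the band presented by $d_\emptyset$ and the relations with $|w|<n$, on the generators that occur in them. Let $U_n\subseteq S_n$ be generated by the listed generators of $U$ with $|w|<n$; in particular, $U_0=\emptyset$. Any equality in $S$ follows from finitely many relations, so it is enough to prove the following.

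\begin{Claim}
No member of $U_n$ is $\mathcal R$- or $\mathcal L$-related to $d_\emptyset$ in $S_n$.
\end{Claim}

\begin{proof}[Proof of the Claim]
The case $n=0$ is trivial. Assume the claim for $n$, and write $d$ for $d_\emptyset\in S_n$. Every generator of $S_n$ is a factor of $d$, so $J_d$ is the least ideal of $S_n$.

The band $S_{n+1}$ is presented by a left and a right copy of $S_n$, three further generators $e,u,f$, and the relations $xuf=xu$ and $euy=uy$. Here $x$ and $y$ are the left and right copies of $d$, and $d_\emptyset=xuy$. The subband $U_{n+1}$ is generated by the two copies of $U_n$ and by $e,u,f,xe,fy$. The whole construction is left--right symmetric, so we treat only $\mathcal R$.

Suppose that a product $g$ of these generators of $U_{n+1}$ satisfies $g\gR xuy$. Consider the factors of $g$ that come from the right copy of $U_n$ and precede the first factor $fy$ (all of them, if there is no factor $fy$). Let $v\in U_n^1$ be their product.

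There is a homomorphism $S_{n+1}\to S_n^1$ that is the identity on the right copy and sends the other generators to $1$. It shows that $vv'\gR d$ for some $v'\in S_n^1$, where $v'=1$ if $fy$ does not occur. If $v\in J_d$, then $v\gR d$, against the inductive hypothesis. So $v\notin J_d$, and $fy$ does occur. Put $\sigma=\fil v$, or $\sigma=\emptyset$ if $v=1$. This is a filter of $S_n$ omitting $d$.

We now let $S_{n+1}$ act on the left of the set
\[
\Lambda=(S_n^1-J_d)\cup\{\mathsf{start},\mathsf{yes},\mathsf{no}\}.
\]
For $s\in S_n^1$, put $[s]=s$ if $s\notin J_d$, $[s]=\mathsf{yes}$ if $s\gL d$, and $[s]=\mathsf{no}$ otherwise. The action is as follows.
\begin{itemize}
\item An element $t$ of the left copy sends $s\in S_n^1-J_d$ to $[ts]$, fixes $\mathsf{yes}$ and $\mathsf{no}$, and sends $\mathsf{start}$ to $\mathsf{no}$.
\item The generator $u$ sends $\mathsf{start}$ to $\mathsf{yes}$, and $f$ sends $\mathsf{start}$ to $[1]$. Both fix all other points.
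\item The generator $e$ fixes $\mathsf{yes}$ and sends every other point to $\mathsf{no}$.
\item An element of the right copy acts as the identity if it lies in $\sigma$, and as the constant map with value $\mathsf{start}$ otherwise.
\end{itemize}
The first rule is an action because $ts\gL s$ for $s\in J_d$, and the last because $\sigma$ is a filter. The relations $xuf=xu$ and $euy=uy$ are respected.

We must also check that every composite of these maps is idempotent. If it involves a constant map, it is constant. If it involves $e$ but no constant map, it fixes $\mathsf{yes}$ and $\mathsf{no}$ and has no other values. Any other composite is the identity, or else it acts on $\Lambda-\{\mathsf{start}\}$ as some $t\in S_n^1$ and sends $\mathsf{start}$ to $\mathsf{yes}$, $\mathsf{no}$, or $[t]$. In each case it is idempotent, so the action is well defined.

The element $xuy$ acts as the constant map with value $\mathsf{yes}$. On the other hand, let $\Gamma=\{[s]:s\in U_n^1\}\cup\{\mathsf{no}\}$. The inductive hypothesis for $\mathcal L$ gives $\mathsf{yes}\notin\Gamma$. The first factor $fy$ of $g$ acts as the constant map with value $[1]\in\Gamma$, and every factor before it maps $\Gamma$ into $\Gamma$. So $g$ acts as a constant map with value in $\Gamma$. Distinct constant maps are never $\mathcal R$-related, which contradicts $g\gR xuy$.
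\end{proof}
\end{exa}

\section{Surjective epimorphisms}

The status of epimorphisms in particular varieties is one of the themes of the surveys \cite{KMPT,Hig88}. For semigroups, most positive results concern cancellation in the category of all semigroups. In that sense, epimorphisms are known to be onto for suitable commutative varieties \cite{Hig83,Khan} and for finite regular semigroups \cite{HJ}; see \cite{AlS} for recent results on pseudovarieties. Inside a variety there are fewer homomorphisms to test against, so there may be more epimorphisms. As far as we know, the problem was open even for varieties of bands. Our main result is the following.

\begin{Theorem}\label{main}
Let $\V$ be a variety of semigroups whose completely simple members are orthodox. Then $\V$ has surjective epimorphisms if and only if
\begin{enumerate}[\normalfont(i)]
\item $\Com\not\subseteq\V$;
\item $\Band\not\subseteq\V$;
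\item epimorphisms are surjective in the category of groups that belong to $\V$.
\end{enumerate}
\end{Theorem}

A completely simple semigroup with trivial subgroups is a rectangular band, and hence orthodox. So the theorem has two immediate consequences.

\begin{Corollary}\label{aperiodic}
A variety of semigroups without nontrivial groups has surjective epimorphisms if and only if it contains neither $\Com$ nor $\Band$.
\end{Corollary}

\begin{Corollary}\label{bands}
Every proper subvariety of $\Band$ has surjective epimorphisms.
\end{Corollary}

\begin{exa}[\textsf{Solvable subgroups}]
By a theorem of P.~M.~Neumann \cite{Neumann}, epimorphisms are surjective in every variety of solvable groups. Under (i), the groups in $\V$ form a variety of groups. So (iii) can be dropped when all of them are solvable. In particular, a variety of commutative semigroups has surjective epimorphisms exactly when it does not contain $\Com$.\qed
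\end{exa}

The proof of Theorem~\ref{main} rests on two propositions. Both have left--right duals, which we also use.

\begin{Proposition}\label{ideal}
Let $\V$ be of finite degree, and let $U$ be $\V$-epic in $S\in\V$. Then $S=US^1$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{CKMthm}, every member of $S$ is the value of an implicit operation at arguments from $U$. If $\LZ\in\V$, Proposition~\ref{shape}(ii) finishes the proof. So let $\LZ\notin\V$. Then, for each idempotent $e$, the completely simple semigroup $J_e$ is a single $\mathcal R$-class.

Suppose that $Z=S-US^1$ is nonempty. Note that $st\in Z$ implies $s\in Z$.

\begin{Claim}\label{c1}
Every $s\in Z$ has the form $xy$, where $y\in S^1$, $x\in Z$, and $xe=x$ for some idempotent $e$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Suppose that $z\in Z-S^{(2)}$. Collapsing $S-\{z\}$ to a zero gives a homomorphism onto the two-element null semigroup. It agrees with the zero map on $U$ but not on $z$, which is impossible. Thus every member of $Z$ factors as $s't$, and then $s'\in Z$.

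Iterating, we find that $s\in S^{(k)}$ for all $k$. By \eqref{D}, $s=pz^\omega zq$ for suitable $p,z,q$. Take $x=pz^\omega$ and $e=z^\omega$.
\end{proof}

Fix $x\in Z$ with an idempotent right identity. Let $\Phi$ be the union of the filters $\fil e$ over all idempotents $e$ with $xe=x$. If $e$ and $e'$ are two such idempotents, so is $(ee')^\omega$. Hence the union is directed, and $\Phi$ is a filter. Put
\[
W=\{s\in S: x\in s\Phi\},
\]
so that $x\in W\subseteq Z$.

\begin{Claim}\label{c2}
For $s,t\in S$, we have $st\in W$ if and only if $s\in W$ and $t\in\Phi$. Moreover, $W\cap\Phi=\emptyset$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $x=stt'$ with $t'\in\Phi$. Then $s\in Z$, so Claim~\ref{c1} gives $s=x'y$ with $x'=x'e'$ for an idempotent $e'$. Choose an idempotent $e$ with $xe=x$, and put $w=e'ytt'e$. Then $x=x'w$, and $w$ is a group element by Proposition~\ref{filters}(i). Therefore $xw^\omega=x$, and $t\in\fil{w^\omega}\subseteq\Phi$. Now $tt'\in\Phi$ gives $s\in W$.

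Conversely, let $x=st_0$ with $t_0\in\Phi$, and let $t\in\Phi$. Choose an idempotent $e$ with $xe=x$ and $t_0,t\in\fil e$. The elements $t_0e$ and $te$ lie in $J_e$, so $t_0e=ter$ for some $r\in S^1$. Since $er$ is a factor of $t_0e$, it belongs to $\Phi$. From $x=st_0e=(st)(er)$ we obtain $st\in W$.

Finally, suppose that $W$ meets $\Phi$. Then $x\in\Phi$, so there is an idempotent $e$ with $xe=x$ and $x\in\fil e$. Thus $x\in J_e$. By Proposition~\ref{shape}(i), $U$ meets $J_e$. As $J_e$ is one $\mathcal R$-class, $x\in US^1$, which is false.
\end{proof}

Let $P=\{\varepsilon,\nu,0\}$ be the semigroup in which $\varepsilon\varepsilon=\varepsilon$, $\nu\varepsilon=\nu$, and all other products are $0$. By Claim~\ref{c2}, the map sending $\Phi$ to $\varepsilon$, $W$ to $\nu$, and the rest to $0$ is a homomorphism from $S$ onto $P$. In particular, $P\in\V$. Sending $W$ to $0$ instead gives a second homomorphism $S\to P$. The two agree on $U$, because $W\subseteq Z$, and they differ at $x$. This contradicts the assumption that $U$ is $\V$-epic.
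\end{proof}

The second proposition is the inductive step. It is here that the unknown factors in Proposition~\ref{shape}(iii) are moved into $U$.

\begin{Proposition}\label{step}
Let $\V$ be of finite degree, and let $U$ be $\V$-epic in $S\in\V$. Suppose that $K=S^{(n)}$ consists of group elements.
\begin{enumerate}[\normalfont(i)]
\item If $K\subseteq U$, then $U=S$.
\item If $U$ meets every $\sim_r$-class, then $U=S$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Applying Proposition~\ref{ideal} $n$ times, we obtain
\begin{equation}\label{long}
S=U\cup U^{(n)}S.
\end{equation}
This proves (i).

For (ii), replace $p$ by a $\sim_r$-equivalent member of $U$ to see that
\begin{equation}\label{absorb}
up\in U\quad\text{ whenever $u\in U$ is idempotent and $p\in\fil u$.}
\end{equation}
By (i), it suffices to rule out the existence of some $b\in K-U$. Given such a $b$, let
\[
E=\{u\in U: u^2=u\text{ and }ub=b\}\qquad\text{and}\qquad\sigma=\bigcup_{u\in E}\fil u.
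\]
If $v\in U\cap K$ and $b\in vS^1$, then $v^\omega\in E$, because $v$ is a group element. So $E\neq\emptyset$ by \eqref{long}. Since $u,u'\in E$ implies $(uu')^\omega\in E$, the set $\sigma$ is a filter. Moreover, $b\notin\sigma$: otherwise, $b=ub\in U$ for some $u\in E$, by \eqref{absorb}.

By Theorem~\ref{CKMthm}, $b$ is the value of an implicit operation at arguments from $U$. We distinguish two cases.

Suppose that $\LZ^1\notin\V$. Take $u\in E$ and, by Proposition~\ref{shape}(i), some $v\in U\cap J_b$. Proposition~\ref{noL} gives $uv\gR b$. Then $(uv)^\omega\in E$ and $b\in\fil{(uv)^\omega}\subseteq\sigma$, a contradiction.

Suppose that $\LZ^1\in\V$. By Proposition~\ref{shape}(iii), $b=pay$ with $p\in\sigma^1$, $a\in U-\sigma$, and $y\in S^1$. Choose $u\in E$ with $p\in\fil u^1$. By \eqref{absorb}, the element $v=upa$ lies in $U\cap K$, and $b=ub=vy$. Hence $v^\omega\in E$ and $a\in\fil{v^\omega}\subseteq\sigma$, again a contradiction.
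\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (i) and (ii) are necessary by Theorem~\ref{negative}. For (iii), let $H$ be a subgroup of a group $G\in\V$. Two homomorphisms from $G$ to a member of $\V$ that agree on $H$ take their values in the same maximal subgroup, and this subgroup belongs to $\V$. So if $H$ is epic in $G$ among the groups of $\V$, it is $\V$-epic.

Conversely, assume (i)--(iii). Then $\V$ is of finite degree, by Theorem~\ref{degree}. Suppose that some $S\in\V$ has a proper $\V$-epic subsemigroup $U$. We will repeatedly replace $S$ by a quotient in which the image of $U$ is still proper.

\begin{Claim}
We may assume that $S^{(n)}$ consists of group elements.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $s\equiv t$ mean that $xs=xt$ for all $x\in S$. This is a congruence. If $U$ met all its classes, we would have $US\subseteq U$, and hence $U=S$ by Proposition~\ref{ideal}. So the image of $U$ in $S/{\equiv}$ is proper.

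If $i\geq1$, then $S/{\equiv}$ satisfies \eqref{D} with $i-1$ in place of $i$. After $i$ such steps and $j$ dual ones, \eqref{D} holds with $p=q=1$.
\end{proof}

This property of $S$ is inherited by its quotients.

\begin{Claim}
We may further assume that the idempotents of $S$ commute.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $e,f\in S$ be idempotent, and put $g=(ef)^\omega$. As $eg=g=gf$, the elements $ge$ and $fg$ are idempotents of $J_g$. Their product is $g(ef)g=ef$. Since $J_g$ is orthodox, $ef$ is idempotent. So the idempotents of $S$ form a band $B$. By (ii), $B$ satisfies an identity that fails in some band.

For $e,f\in B$, Proposition~\ref{filters} shows that $f\in\fil e$ holds in $S$ exactly when $efe=e$. Hence the congruence $\sim_r$ of $S$ restricts to the congruence $\sim_r$ of $B$. By periodicity, every idempotent of $S/{\sim_r}$ is the image of an idempotent. So the band of idempotents of $S/{\sim_r}$ is isomorphic to $B/{\sim_r}$. Moreover, the image of $U$ in $S/{\sim_r}$ is proper, by Proposition~\ref{step}(ii).

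The same holds for $\sim_\ell$. The claim now follows from Proposition~\ref{chain}.
\end{proof}

At this point $K=S^{(n)}$ is a union of groups with commuting idempotents. It is therefore a Clifford semigroup, and its idempotents are central in $K$ \cite[Thm.~4.2.1]{Howie}.

Let $e$ be an idempotent. For $s\in S$ we have $es,se\in K$, so $es=ese=se$. Thus $e$ is central in $S$, and $J_e$ is the group $H_e$. By Proposition~\ref{shape}(i), $e\in U$. Define a homomorphism $\pi\colon S\to H_e\cup\{0\}$, where $0$ is a new zero, by
\[
\pi(s)=es\ \text{ if }s\in\fil e,\qquad\pi(s)=0\ \text{ otherwise.}
\]
It fixes $H_e$ pointwise and maps $U\cap\fil e$ onto the subgroup $U\cap H_e$.

Suppose that this subgroup is proper. By (iii), there are distinct homomorphisms $\alpha,\beta$ from $H_e$ to a group $G\in\V$ that agree on $U\cap H_e$. Extend them by $0\mapsto0$. Then $\alpha\pi$ and $\beta\pi$ are distinct and agree on $U$. If $\fil e=S$, they take values in $G$. Otherwise, $\V$ contains the two-element semilattice, and hence also $G\cup\{0\}$, which is a quotient of the product of this semilattice with $G$. In either case $U$ is not $\V$-epic, a contradiction.

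Therefore $H_e\subseteq U$ for every idempotent $e$, that is, $K\subseteq U$. Proposition~\ref{step}(i) now gives $U=S$, the final contradiction.
\end{proof}

\begin{Remark}
The necessity of (i)--(iii) does not use orthodoxy. Their sufficiency does, and we make no claim about it for varieties with a nonorthodox completely simple member. Nor do we determine which varieties of groups satisfy (iii).\qed
\end{Remark}

\section{Explicit definability in varieties of bands}

The proof of Theorem~\ref{main} expresses the value of an implicit operation as a product of members of $U$, but these need not be among the arguments. We now determine when, in a variety of bands, the arguments alone suffice.

A variety $\V$ is called \emph{closed} when $\dd_\Sem(U,S)=U$ for all $U\leq S\in\V$. Scheiblich \cite{Sch} showed that the variety of normal bands is closed and that $\Band$ is not. Further closed varieties of bands, such as the left regular bands, appear in \cite{Imaoka,AK,AS}. We know of no earlier description of all of them.

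Write a self-map $s$ of $\{0,1,2,3\}$ as the string $s(0)s(1)s(2)s(3)$, and compose maps from right to left. The set
\[
Q=\{1123,\ 3123,\ 2223,\ 3223,\ 3323\}
\]
is closed under composition. Each of its members is a retraction onto $\{1,2,3\}$ or $\{2,3\}$, and these two sets are invariant under $Q$. So $Q$ is a band satisfying $xyx\approx yx$. Adding the constant maps, which are left zeros, we obtain the band
\[
\TT=Q\cup\{0000,\ 1111,\ 2222,\ 3333\}.
\]

\begin{Theorem}\label{strong}
The following are equivalent for a variety $\V$ of bands:
\begin{enumerate}[\normalfont(i)]
\item every implicit operation of $\V$ agrees with a term function wherever it is defined;
\item $\V$ has trivial dominions;
\item $\V$ is closed;
\item $\V$ contains neither $\TT$ nor its dual;
\item $\V$ satisfies $(rtwts)(rtwrts)\approx rtwrts$ and the mirror image of this identity.
\end{enumerate}
\end{Theorem}

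\begin{Remark}
In the known lattice of band varieties (see \cite{GP}), the varieties described in Theorem~\ref{strong} are the eighteen subvarieties of the join of the left and right seminormal bands. This identification is not used below. With Corollary~\ref{bands}, it shows that infinitely many varieties of bands have surjective epimorphisms but nontrivial dominions.\qed
\end{Remark}

The negative part of the theorem is a computation with $f_2$.

\begin{exa}[\textsf{The band $\TT$}]\label{exT}
Let $x=3323$, $e=2223$, $u=3123$, $f=1123$, and $y=0000$. Then $xuf=xu$ and $euy=uy$. The set
\[
U=\{1123,\ 3123,\ 2223,\ 3223,\ 1111,\ 2222\}
\]
is a subband containing $xe=e$, $u$, $f$, and $fy=1111$. By \eqref{f2}, the element $xuy=3333$ lies in $\dd_\Sem(U,\TT)-U$.

The first identity in (v) also fails in $\TT$. For $r=x$, $t=f$, $w=e$, and $s=y$, its two sides take the values $2222$ and $3333$.\qed
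\end{exa}

For the positive part we also use the subband
\[
\TT_0=\{1123,\ 3123,\ 0000,\ 1111,\ 3333\}
\]
of $\TT$. Its nonconstant members form a right zero semigroup, and $\{1123,1111,3333\}\cong\LZ^1$.

\begin{Proposition}\label{omit}
Let $\V$ be a variety of bands with $\LZ^1\in\V$. Let $S\in\V$ and $a,a',s\in S$ with $a\gR a'$.
\begin{enumerate}[\normalfont(i)]
\item If $\TT\notin\V$, then $ats\gR a'ts$ for every $t\in\fil a$.
\item If $\TT_0\notin\V$, then $as\gR a's$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\wu\approx\wv$ be an identity of $\V$. Call \emph{segments} the identity itself and the identities $\wwp\approx\wq$ obtained from it as in Proposition~\ref{prefix}. All segments hold in $S/{\sim_\ell}$.

Consider an assignment in $\TT$. If some variable receives a constant map, then the first such variable is the same in $\wu$ and $\wv$. The two values are obtained by applying to this constant the preceding prefixes, which are evaluated in $Q$. Otherwise, $\wu$ and $\wv$ are themselves evaluated in $Q$. Hence $\wu\approx\wv$ holds in $\TT$ if all its segments hold in $\RZ^1$. Likewise, it holds in $\TT_0$ if all its segments hold in $\RZ$.

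(i): Some identity of $\V$ fails in $\TT$, so some segment of it fails in $\RZ^1$. Thus $\RZ^1$ does not embed into $S/{\sim_\ell}$. By the dual of Proposition~\ref{noL}, the images of $at$ and $a't$ in this band are $\mathcal L$-related. They are also $\mathcal R$-related, since $at\gR a\gR a'\gR a't$. So $at\sim_\ell a't$. It follows that $ats\sim_\ell a'ts$, and hence $ats\gR a'ts$.

(ii): In the same way, $\RZ$ does not embed into $S/{\sim_\ell}$. So $a\sim_\ell a'$, and therefore $as\gR a's$.
\end{proof}

\begin{Proposition}\label{Rclass}
Let $\V$ be a variety of bands with $\TT\notin\V$, and let $U\leq S\in\V$. Then every $b\in\dd_\V(U,S)$ is $\mathcal R$-related to a member of $U$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{CKMthm}, $b=f^S(\vec a)$ for an implicit operation $f$ and a tuple $\vec a$ from $U$. Replace $U$ by the subband generated by $\vec a$. Replace $S$ by the subband generated by $\vec a$, $b$, and witnesses for the formula defining $f$. Finitely generated bands are finite \cite{GR}, so we may assume that $S$ is finite.

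By Proposition~\ref{shape}(i), there is $v\in U\cap J_b$. If $\LZ\notin\V$, then $v\gR b$. So let $\LZ\in\V$. By Proposition~\ref{shape}(ii), the subband
\[
E=\{u\in U: ub=b\}=\{u\in U:b\in uS^1\}
\]
is nonempty. Let $u_0$ be the product of all its members, and put $\sigma=\fil{u_0}$. Then $u_0\in E\subseteq\sigma$.

If $\LZ^1\notin\V$, then $u_0v\gR b$ by Proposition~\ref{noL}. If $b\in\sigma$, then $u_0\gR b$. It remains to derive a contradiction from the assumptions $\LZ^1\in\V$ and $b\notin\sigma$. We will use repeatedly that $u_0p\gR u_0$ for $p\in\sigma^1$.

Suppose first that $\TT_0\notin\V$. By Proposition~\ref{shape}(iii), $b=pay$ with $p\in\sigma^1$, $a\in U-\sigma$, and $y\in S^1$. Proposition~\ref{omit}(ii) gives $u_0pa\gR u_0a$. As $b=u_0pay$, we obtain $u_0a\in E$. Hence $a\in\sigma$, which is false.

From now on, let $\TT_0\in\V$. Call $s\in S-\sigma$ \emph{direct} when $b\in usS^1$ for some $u\in E$ with $\fil u=\sigma$.

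\begin{Claim}\label{direct}
Let $b=psy$ with $p\in\sigma^1$, $s\in S-\sigma$, and $y\in S^1$.
\begin{enumerate}[\normalfont(a)]
\item If $s$ is direct, then $s\notin U$.
\item If $p=1$, or if $p\in\sigma^1(U\cap\sigma)$, then $s$ is direct.
\item If $s=s_1s_2$ with $s_1\in\sigma$, then $s$ is direct.
\item If $s=s_1s_2$ with $s_1\notin\sigma$, then $s$ is direct if and only if $s_1$ is.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of the Claim]
(a): If $s\in U$ and $u$ witnesses that $s$ is direct, then $us\in E$. This gives $s\in\sigma$, which is false.

(b): If $p=1$, then $b=u_0sy$. Next, let $p=p't$ with $p'\in\sigma^1$ and $t\in U\cap\sigma$. By Proposition~\ref{omit}(i), $u_0p'ts\gR u_0ts$, so $b\in u_0tsS^1$. Since $u_0t\in U$ and $u_0t\gR u_0$, we can take $u=u_0t$.

(c): By Proposition~\ref{omit}(i), $u_0ps_1s_2\gR u_0s_1s_2$. So $b\in u_0sS^1$.

(d): If $s$ is direct, then clearly so is $s_1$. Conversely, let $u$ witness that $s_1$ is direct. Then $b=us_1b=us_1ps_1s_2y$. Apply Proposition~\ref{omit}(i) to the $\mathcal R$-related elements $us_1$ and $us_1p$, with $t=s_1$. We obtain $us_1ps_1s_2\gR us_1s_2$, whence $b\in usS^1$.
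\end{proof}

Consider the nonempty words over the alphabet $S\times\{1,2\}$. The \emph{colour} of a letter is its second coordinate. The \emph{value} of a word is the product in $S$ of its first coordinates. Let $\Theta$ be the congruence on words generated by the following moves:
\begin{enumerate}[\normalfont(M1)]
\item change the colour of a letter from $U\times\{1,2\}$;
\item replace a letter $(s_1s_2,k)$ by $(s_1,k)(s_2,k)$;
\item apply a substitution instance of an identity of $\V$.
\end{enumerate}
The quotient by $\Theta$ belongs to $\V$. The two maps $s\mapsto(s,k)/\Theta$, for $k=1,2$, are homomorphisms that agree on $U$. By \eqref{agree}, the words $(b,1)$ and $(b,2)$ are joined by a sequence of moves and their inverses. All the words in this sequence have value $b$.

In a word with value $b$, call \emph{exit} the first letter whose first coordinate lies outside $\sigma$. It exists because $b\notin\sigma$. \emph{Mark} the exit if its first coordinate is direct, and mark the preceding letter otherwise. By Claim~\ref{direct}(a, b), the marked letter exists and is not in $U\times\{1,2\}$.

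\begin{Claim}\label{colour}
The moves preserve the colour of the marked letter.
\end{Claim}

\begin{proof}[Proof of the Claim]
For (M1), this holds because the marked letter is not in $U\times\{1,2\}$.

For (M2), only two letters matter. If the predecessor of the exit is split, the exit is unchanged and its new predecessor has the colour of the old one. Suppose instead that the exit $(s_1s_2,k)$ is split. If $s_1\notin\sigma$, then $(s_1,k)$ is the new exit, its predecessor is unchanged, and Claim~\ref{direct}(d) applies. If $s_1\in\sigma$, the old exit was marked, by Claim~\ref{direct}(c). The new exit and its predecessor both have colour $k$.

For (M3), we absorb the context into the identity by adding new variables at its ends. So the two words are the images of $\wu$ and $\wv$ under one substitution of nonempty words for variables, where $\wu\approx\wv$ holds in $\V$.

Since $\LZ^1\in\V$, the first variable $z$ whose image contains a letter from $(S-\sigma)\times\{1,2\}$ is the same in $\wu$ and $\wv$. For the same reason, $z$ begins both words or neither. In the latter case, let $z'$ be the variable immediately before the first $z$ in $\wu$. Assign $0000$ to $z$, $1123$ to $z'$, and $3123$ to all other variables. Then $\wu$ takes the value $1111$ in $\TT_0$, and hence so does $\wv$. This forces $z'$ to stand immediately before the first $z$ in $\wv$ as well. Thus both words have the same exit letter, with the same predecessor.
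\end{proof}

The marked letters of $(b,1)$ and $(b,2)$ have different colours, which contradicts Claim~\ref{colour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Conditions (i) and (ii) are equivalent by Theorem~\ref{CKMthm}. The implication (ii)$\Rightarrow$(iii) follows from $\dd_\Sem(U,S)\subseteq\dd_\V(U,S)$. Example~\ref{exT} and its dual give (iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(iv).

(iv)$\Rightarrow$(ii): Let $b\in\dd_\V(U,S)$. By Proposition~\ref{Rclass} and its dual, there are $u,v\in U$ with $u\gR b\gL v$. In a band this implies $b=uv$, so $b\in U$.

(iv)$\Rightarrow$(v): By symmetry it suffices to verify the first identity, which follows from $rtwts\gR rtwrts$. If $\LZ^1\in\V$, apply Proposition~\ref{omit}(i) with $a=rtw$ and $a'=rtwr$. Otherwise, apply Proposition~\ref{noL} with $u=r$, $b=rtwts$, and $v=rtwrts$.
\end{proof}

\end{document}
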